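\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Hypothesis}{Hypothesis H}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\meas}{\mathrm{Meas}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
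\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}

\title[Reducibility with Subquadratic Potentials]
{Reducibility of 1-D Quantum Harmonic Oscillator with Subquadratic Potentials under a Sharp Condition on the Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove reducibility for the 1-D quantum harmonic oscillator with a small time quasi-periodic potential $\epsilon V(x,\omega t)$ that may both grow and oscillate. We assume
\[
|V|\le C\jp x^{\mu},\qquad |\partial_x^rV|\le C\jp x^{\mu+r\rho},\qquad \mu+\rho<1,
\]
where $r\ge1$ is at least an explicit multiple of $\mu$. One derivative is enough for slowly growing potentials, and every growth rate $\mu<2$ is allowed for symbols. The excluded frequencies have measure $O(\epsilon)$. For $-1<\rho\le1/3$ the threshold $\mu+\rho=1$ is sharp: above it, an explicit potential carries the particle to infinity for every $\epsilon>0$ and almost every $\omega$.
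\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Statement of Main Results}
We study the forced oscillator
\begin{equation}\label{Sch}
\mi\partial_t\psi=(-\partial_x^2+x^2)\psi+\epsilon V(x,\omega t)\psi,\qquad x\in\R,\quad \omega\in\cD_0:=[0,2\pi)^n .
\end{equation}
The real potential $V(x,\theta)$ is $\mathcal C^r$ in $x$ and $\mathcal C^\infty$ in $\theta\in\T^n$. Writing $\jp x=\sqrt{1+x^2}$, we assume that for every multi-index $\beta$
\begin{equation}\label{V}
|\partial_\theta^\beta V(x,\theta)|\le C_\beta\jp x^{\mu},\qquad
|\partial_\theta^\beta\partial_x^rV(x,\theta)|\le C_\beta\jp x^{\mu+r\rho}.
\end{equation}
Thus $V$ has amplitude $\jp x^\mu$ and may oscillate with wave number $\jp x^\rho$. The condition $\mu+\rho<1$ below says that the resulting force is of lower order than the harmonic force.

Let $H=-\partial_x^2+x^2$, with eigenvalues $\nu_j=2j-1$ and normalized Hermite functions $h_j$, $j\ge1$. Let $\cH^p$ be the domain of $H^{p/2}$. We write $\T^n_\sigma$ for the closed strip $|\Im\theta|\le\sigma$, so that $\T^n_0=\T^n$.

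\begin{Theorem}\label{Main}
Let $\mu\ge0$, $\rho\ge-1$ and $g:=1-\mu-\rho>0$. Suppose that the integer $r\ge1$ and the number $p\in[0,r+2]$ satisfy
\begin{equation}\label{r}
r\ge 2000\,(n+p)\,\mu\,g^{-2},
\end{equation}
and assume \eqref{V}. There are $c_*,C>0$ such that, for $0<\gamma\le1$ and $0<\epsilon\le c_*\gamma$, equation \eqref{Sch} is reducible for all $\omega$ in a Borel set $\cD_{\epsilon,\gamma}$ with
\[
\meas(\cD_0\setminus\cD_{\epsilon,\gamma})\le C\gamma .
\]
That is, there are a strongly continuous family $\Psi(\theta)$ of unitary operators on $L^2$ and a real diagonal operator $H^\infty=\diag(\lambda_j^\infty)_{j\ge1}$ such that the solutions of \eqref{Sch} are
\begin{equation}\label{Red}
\psi(t)=\Psi(\omega t)\,\me^{-\mi tH^\infty}\,\Psi(0)^{-1}\psi(0).
\end{equation}
Moreover,
\[
|\lambda_j^\infty-\nu_j|\le C\epsilon j^{\mu/2},\qquad \|\Psi^{\pm1}(\theta)\|_{\mathcal B(\cH^p)}\le C.
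\]

If $\mu=0$, then $\|\Psi^{\pm1}(\theta)-\id\|_{\mathcal B(\cH^p)}\le C\epsilon/\gamma$. If in addition $V$ is analytic in $\theta$ and \eqref{V} holds on $\T^n_\sigma$, then this bound holds on $\T^n_\sigma$ and $\Psi^{\pm1}$ is analytic in its interior.
\end{Theorem}

The choice $\gamma=\epsilon/c_*$ excludes a set of measure $O(\epsilon)$. The constant $2000$ has not been optimized.

\begin{Remark}\label{Examples}
Theorem \ref{Main} covers the following potentials, the bounds being understood for all $\theta$-derivatives.
\begin{itemize}
\item[(a)] \emph{One derivative:} $|V|\le C\jp x^\mu$ and $|\partial_xV|\le C\jp x^\delta$, with $0\le\delta<1$ and $\mu\le(1-\delta)^2/(2000(n+3))$. Here $r=1$ and $p=3$.
\item[(b)] \emph{Subquadratic symbols:} $|\partial_x^lV|\le C_l\jp x^{\mu-l}$ for all $l$, with $\mu<2$.
\item[(c)] \emph{Oscillating potentials:} $|\partial_x^lV|\le C_l\jp x^{\mu}$ for all $l$, with $\mu<1$.
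\item[(d)] \emph{Travelling waves:} for $\mu+\rho<1$,
\begin{equation}\label{Wave}
V(x,\theta)=\jp x^\mu\cos\big(\jp x^{1+\rho}-\theta_1\big).
\end{equation}
\end{itemize}
In (b)--(d), condition \eqref{V} holds for every $r$, so any $p$ may be prescribed.
\end{Remark}

\begin{Corollary}\label{Cor}
Under the assumptions of Theorem \ref{Main}, let $\omega\in\cD_{\epsilon,\gamma}$. Every solution of \eqref{Sch} is almost periodic in $L^2$ and satisfies
\[
C^{-1}\|\psi(0)\|_{\cH^p}\le\|\psi(t)\|_{\cH^p}\le C\|\psi(0)\|_{\cH^p},\qquad t\in\R .
\]
The Floquet operator $-\mi\omega\cdot\partial_\theta+H+\epsilon V$ has pure point spectrum.
\end{Corollary}

Above the threshold the conclusion fails, and no resonance is needed for this.

\begin{Theorem}\label{Unstable}
Let $\rho>-1$ and $\max\{1-\rho,2\rho\}<\mu<2$, and let $V$ be given by \eqref{Wave}. For every $\epsilon>0$ and every $\omega$ with $\omega_1>0$, equation \eqref{Sch} has a solution with $\psi(0)\in\cH^2$ such that, for each $p>0$,
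\[
\|\psi(t)\|_{\cH^p}\ge c_p\,t^{p/(1+\rho)}\quad\text{for large }t,\qquad c_p>0 .
\]
Its orbit is not precompact in $L^2$, so no representation \eqref{Red} exists.
\end{Theorem}

\begin{Remark}\label{Left}
For $\rho\le1/3$ we have $2\rho\le1-\rho$. Hence $1-\rho$ is the exact critical growth exponent for every $\rho\in(-1,1/3]$, and it is already critical for the single family \eqref{Wave}. For $\rho>1/3$, the example with $\rho=1/3$ rules out $\mu>2/3$.

We do not settle the line $\mu+\rho=1$, nor the region $1-\rho<\mu\le2/3$. We also do not know whether \eqref{r} can be replaced by $r=1$ in the whole range $\mu+\rho<1$.
\end{Remark}

\subsection{Discussions}
Stability of the forced oscillator was first studied for time periodic perturbations \cite{Com87,EV83}. Quasi-periodic potentials that decay in $x$ were treated in \cite{Wang08,GT11,WL17}.

Our starting point is the theorem of Liang and Wang \cite{LW22}, which replaces decay by the boundedness of $V$ and $x\partial_xV$, for $V$ analytic in $\theta$. It gives $\|\Psi^{\pm1}-\id\|_{\mathcal B(\cH^p)}\le C\epsilon^{2/3}$ for $p<3$, outside a set of measure $O(\epsilon^{1/51})$. Haus and Wang \cite{HW25} extended this to bounded $V$ with $|\partial_xV|\le C\jp x^\delta$, $\delta<1$. They obtain $p\le2$ and the measure $O(\epsilon^{(1-\delta)/(17(5-\delta))})$. Both hypotheses belong to the case $\mu=0$, $r=1$ of Theorem \ref{Main}. With $\gamma=\epsilon^{1/3}$ we get the same closeness to the identity, for $p\le3$ and outside a set of measure $O(\epsilon^{1/3})$. By Remark \ref{Examples}(a), the boundedness of $V$ can moreover be dropped. Eliasson's question on merely bounded potentials, which motivated these two papers, is not considered here.

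For unbounded perturbations, Bambusi \cite{Bam18} treats isotropic symbols of order less than $2$, a class whose only multiplication operators are polynomials. For the potentials of Remark \ref{Examples}(b), the results of Bambusi \cite{Bam17} and Bambusi--Montalto \cite{BM18} require $\mu<1$, whereas we reach $\mu<2$. Liang and Luo \cite{LL21} treat $\jp x^\mu$ times a trigonometric polynomial in $x$ for $\mu<1/3$. Xu, Luo, Wang and Liang \cite{XLWL} treat phases $|x|^{1+\rho}$, $\rho>0$, with restricted growth. They use cancellations in oscillatory integrals, and their cases $\rho\ge1$ lie outside our theorem. The examples of Sobolev growth in \cite{GY00,Del14,Mas19} rely on resonant forcing. Theorem \ref{Unstable} relies instead on the classical trapping of a particle in a trough of a travelling wave.

We now describe the proof of Theorem \ref{Main}. As in \cite{BBM14,Bam18,BGMR21}, we first make the perturbation smoothing and then run a KAM scheme. As in \cite{Cho11,FG,LW22,HW25}, we measure the regularity of the Hermite matrix $P$ by its differences $\Delta P_{ij}=P_{i+1,j+1}-P_{ij}$. As in \cite{HW25}, we use operator norms. Two further ingredients are needed.

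The first is the identity \eqref{Key}. It shows that, after smoothing, $P$ has size $j^{\mu/2}$ and each difference gains almost $j^{-(1-\rho)/2}$. The gain exceeds the size exactly when $\mu+\rho<1$.

The second deals with the fact that $P$ is spread far from the diagonal, so that commutators need not gain anything. We remove the entries from the outside in, lowering the bandwidth $j^\kappa$ by small steps in $\kappa$. The division by $i-j$ then pays for the loss in each commutator. Small divisors appear only at the last step. Cut-offs at a power of the energy also occur in normal forms on tori, for instance in \cite{BLM}.

Section 2 states an abstract reducibility theorem. Section 3 applies it to \eqref{Sch} and proves Theorem \ref{Unstable}. Section 4 proves the abstract theorem, and the appendices contain the matrix calculus.

\section{Reducibility theorem}
Throughout, $0<\epsilon\le\gamma\le1$. Except in Section \ref{SecUnstable}, constants do not depend on $\epsilon,\gamma,\theta,\omega$.

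\subsection{Setting}
Fix $0\le m<\alpha\le1$, $L>0$ and $\sigma\ge0$, with $\sigma=0$ if $m>0$.

\smallskip\noindent\textbf{Infinite matrices.} Matrices indexed by $\N=\{1,2,\dots\}$ are extended by zero to $\Z\times\Z$. Let $N=\diag(j)$ and $\Lambda=\jp N$, and let $\fh^s$ be the space with norm $\|\Lambda^su\|_{\ell^2}$. The Hermite basis identifies $\cH^p$ with the sequences in $\fh^{p/2}$ supported in $\N$. We write $\|\cdot\|$ for the operator norm on $\ell^2$ and $\circ$ for the entrywise product. The operations
\[
(\Delta P)_{ij}=P_{i+1,j+1}-P_{ij},\qquad (\Gamma P)_{ij}=[N,P]_{ij}=(i-j)P_{ij}
\]
commute with each other and satisfy
\begin{equation}\label{Leibniz}
\Delta(PQ)=\Delta P\,Q+P\,\Delta Q+\Delta P\,\Delta Q,\qquad \Gamma(PQ)=\Gamma P\,Q+P\,\Gamma Q .
\end{equation}

\noindent\textbf{Parameter.} Let
\[
\cD_\gamma=\{\omega\in\cD_0:\ |k\cdot\omega+2l|\ge\gamma|k|^{-n-1}\ \text{ for all }k\in\Z^n\setminus\{0\},\ l\in\Z\}.
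\]
For each $k$ only $O(|k|)$ values of $l$ matter, so $\meas(\cD_0\setminus\cD_\gamma)\le C\gamma$.

Our matrices depend on $(\theta,\omega)\in\T^n_\sigma\times\cD_\gamma$, and are analytic in the interior of the strip if $\sigma>0$. We put $\dot P=\omega\cdot\partial_\theta P$. The symbol $\partial^\beta$ stands for a product of $|\beta|$ operations, each of which is a $\theta$-derivative or the quotient $\gamma(P(\omega)-P(\omega'))/|\omega-\omega'|$. The quotient is used at most once. The Leibniz rule holds for $\partial^\beta$, with each factor evaluated at $\omega$ or $\omega'$. A family is called \emph{hermitian} if it is supported in $\N\times\N$ and is hermitian for real $\theta$.

\smallskip\noindent\textbf{Classes.} For $m'\in\R$ and $0\le\kappa<1$ we say that
\begin{itemize}
\item $P\in\cO^{m'}$ if $\|\Lambda^s\,\partial^\beta P\,\Lambda^{-s-m'}\|\le C_{s,\beta}$ for all $s\in\R$ and all $\beta$;
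\item $P\in\cA^{m'}_\kappa$ if $\Gamma^a\Delta^bP\in\cO^{m'+a\kappa-b\alpha}$ for all integers $a,b\ge0$;
\item $W\in\cR_L$ if $\|\Lambda^{s}\,\partial^\beta W\,\Lambda^{s'}\|\le C_\beta$ whenever $s,s'\ge0$ and $s+s'+m|\beta|\le L$.
\end{itemize}
The notation $P\in\epsilon\cA^{m'}_\kappa$ means $P/\epsilon\in\cA^{m'}_\kappa$, and similarly for the other classes. The classes $\cA^{m'}_\kappa$ increase with $m'$ and $\kappa$, and $\cO^{-L}\subset\cR_L$. Let $\Pi_q$ be the projection on $2^q\le\jp j<2^{q+1}$. By Schur's test, $P\in\cO^{m'}$ if and only if
\begin{equation}\label{Blocks}
\|\Pi_q\,\partial^\beta P\,\Pi_{q'}\|\le C_{M,\beta}\,2^{qm'-M|q-q'|}\quad\text{for all }M,\beta,q,q'.
\end{equation}

The proof of the next lemma is in Appendix \ref{AppA}.

\begin{Lemma}\label{Algebra}
(i) If $P\in\cA^{m_1}_\kappa$ and $Q\in\cA^{m_2}_\kappa$, then $PQ\in\cA_\kappa^{m_1+m_2}$ and $[P,Q]\in\cA_\kappa^{m_1+m_2+\kappa-\alpha}$.

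(ii) Let $X$ be hermitian with $X,\Gamma X\in\cO^m$. Then $\me^{\mi tX}$ is well defined, is unitary for real $\theta$, and satisfies
\begin{equation}\label{Flow}
\|\Lambda^s\,\partial^\beta\me^{\mi tX}\,\Lambda^{-s-m|\beta|}\|\le C_{s,\beta},\qquad |t|\le1,\quad s\in\R .
\end{equation}
Conjugation by $\me^{\mi tX}$ preserves $\cR_L$.
\end{Lemma}

\subsection{Hypothesis on the perturbation}
\begin{Hypothesis}
We have $P=P^0+W^0$, where $P^0\in\cA^m_{\kappa_0}$ for some $\kappa_0\in(0,1)$, $W^0\in\cR_L$, and both are hermitian.
\end{Hypothesis}
There is no relation between $\kappa_0$ and $\alpha$. The essential requirement is $m<\alpha$.

\subsection{The reducibility theorem}
Let $A=\diag(\nu_j)_{j\ge1}$, and consider the system $\mi\partial_tu=(A+\epsilon P(\omega t))u$ in $\ell^2(\N)$.

\begin{Theorem}\label{Abstract}
Assume Hypothesis H. Suppose that $0<d\le\alpha-m$ and the integer $J\ge1$ satisfy
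\begin{equation}\label{L}
L\ge d+m\big(3J+n+4+4(n+2)/d\big).
\end{equation}
There are $c_*,C>0$ such that, for $\epsilon\le c_*\gamma$, the following holds for all $\omega$ in a Borel set $\cD_{\epsilon,\gamma}$ with $\meas(\cD_0\setminus\cD_{\epsilon,\gamma})\le C\gamma$.

There are a real matrix $A^\infty=\diag(\lambda_j^\infty)$ with $|\lambda_j^\infty-\nu_j|\le C\epsilon j^m$ and operators $\Psi(\theta)$, unitary for real $\theta$, such that $\Psi^{\pm1}$ preserve $\fh^1$ and
\begin{equation}\label{Conj}
(A+\epsilon P)\Psi-\mi\dot\Psi=\Psi A^\infty\quad\text{on }\fh^1 .
\end{equation}
For $|\beta|\le J$, the operators $\partial_\theta^\beta\Psi^{\pm1}:\fh^{m|\beta|}\to\ell^2$ are strongly continuous in $\theta$ and bounded by $C$. If $m=0$, then $\|\partial_\theta^\beta(\Psi^{\pm1}-\id)\|\le C\epsilon/\gamma$ on $\T^n_\sigma$ for $|\beta|\le J$, and $\Psi^{\pm1}$ is analytic in the interior when $\sigma>0$.
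\end{Theorem}

\section{Application to quantum harmonic oscillator on $\R$}
For a function $f(x)$, let $[f]$ be the matrix $\big(\int fh_ih_j\md x\big)_{i,j\ge1}$. Equation \eqref{Sch} is the system above with $P=[V]$.

Here and in Section 4 we use two fixed real cut-offs. The function $\chi\in\mathcal C_c^\infty((\frac12,2))$ satisfies $\sum_{q\ge0}\chi(2^{-q}y)=1$ for $y\ge1$. The even function $\phi\in\mathcal C_c^\infty((-\frac14,\frac14))$ equals $1$ near $0$.

\subsection{Verification of the hypothesis}
Put
\[
m=\frac\mu2,\qquad \alpha=m+\frac g4=\frac{1-\rho}2-\frac g4\in(0,1),\qquad \kappa_0=1-\frac\alpha2 .
\]

\begin{Lemma}\label{Verify}
Under \eqref{V}, the matrix $[V]$ satisfies Hypothesis H for every $0<L<rg/8-m$.
\end{Lemma}

\begin{proof}
All constructions below are linear in $V$ and commute with $\partial_\theta$, so we omit $\theta$. The energy $E$ runs over $1,2,4,\dots$.

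\emph{Step 1: smoothing at energy $E$.} Set
\[
\zeta(x)=E^{\alpha-1}(x^2+E^{1-\alpha})^{1/2},\qquad w(x)=\jp{x/\sqrt E}.
\]
Then
\begin{equation}\label{zeta}
\zeta\le\jp x\le\sqrt E\,w,\qquad |\zeta^{(l)}|\le C_l\zeta^{1-l},\qquad |x|\zeta^{-1}\le E^{1-\alpha},\qquad \zeta^{-2}\le E^{1-\alpha}.
\end{equation}
Say that a family $f=(f_E)$ lies in $\cS^y$ if, for each $l\ge0$, we have $|f_E^{(l)}|\le C_lE^y\zeta^{-l}w^{C_l}$.

Choose a real $\varphi\in\mathcal C_c^\infty((-\frac12,\frac12))$ with integral $1$ and vanishing moments of orders $1,\dots,r-1$. Put
\[
V_E(x)=\int\frac1{\zeta(x)}\,\varphi\Big(\frac{x'-x}{\zeta(x)}\Big)V(x')\md x' .
\]
On the support of the kernel, $\jp{x'}\asymp\jp x$. Differentiating the kernel gives $(V_E)\in\cS^m$, and Taylor's formula gives $|V-V_E|\le C\jp x^\mu(\zeta\jp x^\rho)^r$. By the choice of $\alpha$, and since $|\rho|\le1$,
\[
\zeta\jp x^\rho\le E^{\alpha-1}\jp x^{1+\rho}+E^{(\alpha-1)/2}\jp x^\rho\le2E^{-g/8}w^2 .
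\]
Therefore
\begin{equation}\label{Error}
|V-V_E|\le CE^{m-rg/8}\,w^{\mu+2r}.
\end{equation}

\emph{Step 2: the cost of $\Gamma$.} Let $\pi_E$ be the projection on $1\le j\le2E$. The operators $x$ and $\partial_x$ shift the Hermite index by one, with coefficients $O(\sqrt j)$. Hence $\|w^M\partial_x^l\pi_E\|\le C_{M,l}E^{l/2}$.

By \eqref{zeta}, differentiation maps $\cS^y$ to $\cS^{y+(1-\alpha)/2}$, and multiplication by $x$ maps $\cS^y$ to $\cS^{y+1/2}$. We have $2\Gamma=[H,\cdot\,]$ and
\[
[H,f\partial_x^l]=-2f'\partial_x^{l+1}-f''\partial_x^l-2lxf\partial_x^{l-1}-l(l-1)f\partial_x^{l-2}.
\]
By induction, if $f\in\cS^y$, then $\Gamma^a[f]$ is the matrix of an operator $\sum_{l\le a}f_l\partial_x^l$ with $f_l\in\cS^{y+a\kappa_0-l/2}$. It follows that
\begin{equation}\label{GammaCost}
\|\pi_E\,\Gamma^a[f_E]\,\pi_E\|\le C_aE^{y+a\kappa_0}.
\end{equation}

\emph{Step 3: the gain from $\Delta$.} Let $T=x+\partial_x$ and $\cL f=\frac12xf'+\frac14f''$. Recall that $T^*h_j=\sqrt{2j}\,h_{j+1}$ and $H+1=2N$. Direct computation gives
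\[
TfT^*=x^2f+f+xf'-\partial_xf\partial_x,\qquad Nf+fN=x^2f+f-\tfrac12f''-\partial_xf\partial_x ,
\]
where $\partial_xf\partial_x$ is a composition of operators. Thus $TfT^*=Nf+fN+2\cL f$. Taking matrix elements, we get for $i,j\ge1$
\begin{equation}\label{Key}
\Delta[f]_{ij}=\frac{[\cL f]_{ij}}{\sqrt{ij}}+\frac{(\Gamma^2[f])_{ij}}{2\sqrt{ij}\,(\sqrt i+\sqrt j)^2}.
\end{equation}
By the last two bounds in \eqref{zeta}, $\cL$ maps $\cS^y$ to $\cS^{y+1-\alpha}$.

\emph{Step 4: the decomposition.} For a function $F(u,v)$, write $F_E=(F(i/E,j/E))_{i,j}$. Take $F=\chi(u+v)\phi(u-v)$, which lies in $\mathcal C_c^\infty((0,2)^2)$, and define
\[
P^0=\sum_EF_E\circ[V_E].
\]
Fix $a$ and $b$. Finitely many values of $E$ contribute only a finite matrix, so we may take $E$ large. A difference $\Delta$ either falls on the cut-off, producing $E^{-1}$, or produces $E^{-1}\cL$ or $E^{-2}\Gamma^2$ through \eqref{Key}. Hence $\Gamma^a\Delta^b(F_E\circ[V_E])$ is a sum of boundedly many terms
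\[
E^{-b-l}\,G_E\circ\Gamma^{a+2l}[\cL^{l'}V_E],\qquad l+l'\le b,
\]
with $G$ in a bounded subset of $\mathcal C_c^\infty((0,2)^2)$. Since $2\kappa_0-1=1-\alpha$, estimate \eqref{GammaCost} and Lemma \ref{Mult}(ii) bound the norm of such a term by
\[
CE^{m+a\kappa_0-b+(l+l')(1-\alpha)}\le CE^{m+a\kappa_0-b\alpha}.
\]
The term is supported where $i,j\asymp E$. So \eqref{Blocks} gives $P^0\in\cA^m_{\kappa_0}$.

The remainder $W^0=[V]-P^0$ is the sum over $E$ of the matrices with entries
\[
\chi\Big(\frac{i+j}E\Big)\Big\{[V-V_E]_{ij}+\Big(1-\phi\Big(\frac{i-j}E\Big)\Big)[V_E]_{ij}\Big\}.
\]
Each of them is supported in $1\le i,j\le2E$. By \eqref{Error} and Lemma \ref{Mult}(ii), the first part has norm $O(E^{m-rg/8})$. For the second part, write $1-\phi(u)=u^a\phi_a(u)$ with $a\ge1$. Then $\phi_a\in H^1(\R)$, so its Fourier transform is integrable. By \eqref{GammaCost} this part has norm $O(E^{m-a(1-\kappa_0)})$, for every $a$. Summing over $E$ gives $W^0\in\cR_L$. Both $P^0$ and $W^0$ are hermitian.
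\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Take $d=g/16$ and $J=\lfloor p/2\rfloor+1$. Since $g\le2$,
\[
m\big(3J+n+5+4(n+2)/d\big)\le105\,(n+p)\mu/g<rg/16\le rg/8-d
\]
by \eqref{r}. Thus some $L<rg/8-m$ satisfies \eqref{L}. Lemma \ref{Verify} and Theorem \ref{Abstract} provide $\cD_{\epsilon,\gamma}$, $\Psi$ and $H^\infty=A^\infty$. By \eqref{Conj}, formula \eqref{Red} solves \eqref{Sch} for data in $\cH^2$. Solutions are unique by conservation of the $L^2$ norm, and the formula extends to $L^2$ by density. It remains to estimate $\Psi^{\pm1}$ on $\cH^p$.

Interpolating between the two bounds in \eqref{V} on intervals of length $\jp x^{-1}$ gives $|\partial_\theta^\beta\partial_x^lV|\le C\jp x^{\mu+l}$ for $l\le r$. Since $\mu<2$, multiplication by $\partial_\theta^\beta V$ maps $\cH^2$ to $L^2$ and $\cH^{r+2}$ to $\cH^r$. By interpolation it maps $\fh^{s+1}$ to $\fh^s$ for $0\le s\le r/2$.

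Let $H_\theta=H+\epsilon V(\cdot,\theta)$. For small $c_*$ and these values of $s$, a Neumann series shows that $H_\theta^{-1}$ and its $\theta$-derivatives map $\fh^s$ to $\fh^{s+1}$. Also $\lambda_j^\infty\asymp j$. We rewrite \eqref{Conj} in the two forms
\begin{equation}\label{Boot}
\Psi=H_\theta^{-1}\big(\Psi H^\infty+\mi\dot\Psi\big),\qquad
\Psi^{-1}=(H^\infty)^{-1}\big(\Psi^{-1}H_\theta+\mi\,\omega\cdot\partial_\theta\Psi^{-1}\big).
\end{equation}

Let $\mathrm B(s,l)$ be the statement that $\partial_\theta^\beta\Psi^{\pm1}:\fh^{s+m|\beta|}\to\fh^s$ is bounded by a constant for $|\beta|\le l$. Differentiating \eqref{Boot} and using $m<1$, we see that
\[
\mathrm B(s,l+1)\ \Longrightarrow\ \mathrm B(s+1,l)\qquad\text{if }s\ge0\text{ and }s+ml\le r/2 .
\]
Theorem \ref{Abstract} gives $\mathrm B(0,J)$. Since $m(J-1)\le r/2$ by \eqref{r}, we obtain $\mathrm B(1,J-1)$. Interpolation gives $\mathrm B(s_0,J-1)$ with $s_0=p/2-(J-1)\in[0,1)$. Now apply the implication $J-1$ times. At each application, $s+ml\le s+l=p/2-1\le r/2$. We arrive at $\mathrm B(p/2,0)$, which is the required bound.

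If $\mu=0$, the operators $\Psi^{\pm1}-\id$ satisfy \eqref{Boot} with the extra terms $H_\theta^{-1}(H^\infty-H_\theta)$ and $(H^\infty)^{-1}(H_\theta-H^\infty)$. These terms and their $\theta$-derivatives are $O(\epsilon)$ on $\fh^{s+1}$ for $0\le s\le r/2$. The same induction, carried out on $\T^n_\sigma$, gives the bound $C\epsilon/\gamma$ on $\cH^p$. A bounded family with analytic entries is analytic, which completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
The assertions on solutions follow from \eqref{Red}. By \eqref{Conj}, the functions $\me^{\mi k\cdot\theta}\Psi(\theta)h_j$ form an orthogonal basis of eigenfunctions of the Floquet operator.
\end{proof}

\subsection{Proof of Theorem \ref{Unstable}}\label{SecUnstable}
Here $\epsilon$ and $\omega$ are fixed, $t$ is large, and $c>0$ denotes small constants. Primes denote time derivatives, except on $f$. Since $\mu<2$, the potential is $H$-bounded with relative bound zero, and it is smooth in $t$. By Kato's theorem \cite{Kato}, data in $\cH^2$ at any time give a global solution in $\mathcal C^0(\R,\cH^2)\cap\mathcal C^1(\R,L^2)$.

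\emph{Step 1: the frame of a trough.} Define $x_t>0$ by $\jp{x_t}^{1+\rho}=\omega_1t+\pi$, and put
\[
k=(1+\rho)x_t\jp{x_t}^{\rho-1},\qquad a=\epsilon\jp{x_t}^\mu,\qquad \hbar=ka^{-1/2}.
\]
Then $x_t\asymp t^{1/(1+\rho)}$ and $kx_t\asymp t$. Each time derivative of these functions gains a factor $1/t$. The assumptions $\mu>2\rho$ and $\mu+\rho>1$ give
\begin{equation}\label{Small}
\hbar\le Ct^{-c},\qquad \hbar'<0,\qquad x_t/(ka)\le Ct^{-c}.
\end{equation}
Let $y=x-x_t$ and $z=ky$, and make the unitary substitution
\[
\psi=k^{1/2}\me^{\mi S}u(z,t),\qquad S=\frac{x_t'}2y-\frac{k'}{4k}y^2+S_0(t).
\]
The first order terms in $z$ cancel. For a suitable real $S_0$ we obtain $\mi u'=a(-\hbar^2\partial_z^2+W)u$, where
\[
W=1+\frac{\jp x^\mu}{\jp{x_t}^\mu}\cos\big(\jp x^{1+\rho}-\omega_1t\big)
+\frac1a\Big\{\Big(2x_t+\frac{x_t''}2\Big)y+\Big(1+\frac{k'^2}{4k^2}-\Big(\frac{k'}{4k}\Big)'\Big)y^2\Big\}.
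\]
We have $|W|\le Ct^C\jp z^2$ on $\R$. For $|z|\le3$, Taylor's formula at $x_t$, the relation $kx_t\asymp t$ and \eqref{Small} give
\[
W=1-\cos z+e,\qquad |\partial_z^le|\le Ct^{-c},\qquad |\partial_z^le'|\le Ct^{-1-c}\qquad(l\le2).
\]

Fix a smooth function $W_0(z)$, bounded with all its derivatives, with $W_0=1-\cos z$ for $|z|\le3$ and $W_0\ge1$ for $|z|\ge2$. Fix also a cut-off $\chi_0(z)$ supported in $|z|<3$ and equal to $1$ for $|z|\le5/2$. Put
\[
\widetilde W=W_0+\chi_0e,\qquad G=-\hbar^2\partial_z^2+\widetilde W .
\]
Then $\widetilde W=W$ for $|z|\le5/2$. Moreover $\widetilde W\ge3/4$ for $|z|\ge2$, and $\widetilde W\ge-1/4$ everywhere.

Choose a real $f_1\in\mathcal C_c^\infty((\frac14,\frac12))$ with $\int f_1^2=1$. Choose $f\in\mathcal C_c^\infty(\R)$ with $f(\lambda)=\int_\lambda^\infty f_1^2$ for $\lambda\ge-1$. Then $0\le f(G)\le1$ and $f'(G)=-f_1(G)^2$.

\emph{Step 2: two estimates for $f(G)$.} The spectrum of $G$ in $(-\infty,\frac12]$ is discrete. A corresponding eigenfunction has no zeros in $|z|\ge2$, and its zeros are at least $c\hbar$ apart. By Sturm's theorem there are $O(1/\hbar)$ such eigenvalues. Each normalized eigenfunction is bounded by $C\hbar^{-1/2}$. By the maximum principle, it is bounded by $C\hbar^{-1/2}\me^{-(|z|-2)/(2\hbar)}$ for $|z|\ge2$. Hence, for every $M$,
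\begin{equation}\label{Tunnel}
\|\jp z^2\,\mathbf 1_{|z|\ge5/2}\,f(G)\|\le C_Mt^{-M}.
\end{equation}

Since $\hbar'<0$, we have the operator inequality
\[
G'=2(\hbar'/\hbar)(-\hbar^2\partial_z^2)+\widetilde W'\le Ct^{-1-c}.
\]
Also $G'-2(\hbar'/\hbar)G$ is multiplication by a function whose $\mathcal C^2$ norm is $O(1/t)$. Therefore $\|[G,G'](G+1)^{-1}\|\le C\hbar/t$.

We use the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS99},
\[
f(G)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(\lambda)\,R_\lambda\md^2\lambda,\qquad R_\lambda=(G-\lambda)^{-1},
\]
where $\tilde f\in\mathcal C_c^\infty(\mathbb C)$ extends $f$ and $\bar\partial\tilde f=O(|\Im\lambda|^M)$ for all $M$. We have
\[
[G',R_\lambda]=R_\lambda[G,G']R_\lambda,\qquad \partial_tR_\lambda=-R_\lambda^2G'-R_\lambda[G',R_\lambda].
\]
These give $\partial_tf(G)=f'(G)G'+O(\hbar/t)$ and $[G',f_1(G)]=O(\hbar/t)$ in norm. Consequently
\begin{equation}\label{Mono}
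\partial_tf(G)=-f_1(G)\,G'f_1(G)+O(\hbar/t)\ge-Ct^{-1-c}.
\end{equation}

\emph{Step 3: trapping.} For a normalized solution, put $F(t)=\langle u,f(G)u\rangle$. By \eqref{Tunnel} and \eqref{Mono},
\[
F'=\langle u,\partial_tf(G)\,u\rangle+a\langle u,\mi[W-\widetilde W,f(G)]u\rangle\ge-Ct^{-1-c}.
\]
Take $t_0$ large, and let $u(t_0)\in\cH^2$ be the ground state of $G(t_0)$. A fixed test function supported near $z=0$ shows that its eigenvalue is below $1/4$. Thus $F(t_0)=1$, and $F(t)\ge1-Ct_0^{-c}\ge1/2$ for all $t\ge t_0$.

By \eqref{Tunnel}, it follows that $\|\mathbf 1_{|z|\le5/2}u\|\ge1/3$ for large $t$. So $\psi(t)$ has mass at least $1/9$ in the region $|x-x_t|\le Cx_t/t$. Therefore $\|\psi(t)\|_{\cH^p}\ge c_p\,x_t^p$, and the orbit is not precompact in $L^2$. Every orbit of the form \eqref{Red} is precompact, so the proof is complete. \qed

\section{Proof of reducibility theorem}
\subsection{General strategy}
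Let $\cK=A-\mi\omega\cdot\partial_\theta$. The change of variable $u=\me^{-\mi X}v$ replaces $\cK+F$ by $\me^{\mi X}(\cK+F)\me^{-\mi X}$. Put $\ad=\mi[X,\cdot\,]$ and
\[
Y=\ad\,\cK=-2\mi\Gamma X-\dot X .
\]
For every $M\ge1$, Taylor's formula gives
\begin{equation}\label{Lie}
\begin{aligned}
\me^{\mi X}(\cK+F)\me^{-\mi X}={}&\cK+F+Y+\sum_{l=1}^{M-1}\ad^l\Big(\frac F{l!}+\frac Y{(l+1)!}\Big)\\
&+\int_0^1\me^{\mi tX}\ad^M\Big(\frac{(1-t)^{M-1}}{(M-1)!}F+\frac{(1-t)^M}{M!}Y\Big)\me^{-\mi tX}\md t .
\end{aligned}
\end{equation}
Finitely many such steps will make the perturbation diagonal and independent of $\theta$, up to an element of $\epsilon\cR_L$. A KAM iteration then removes this remainder.

\subsection{Homological equation}
\begin{Lemma}\label{Homological}
Let $0\le\kappa'\le\kappa<1$, and let $Q\in\epsilon\cA^{m'}_\kappa$ be hermitian. There are hermitian families $Q^\flat\in\epsilon\cA^{m'}_{\kappa'}$ and $X$ with the following properties.
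\begin{itemize}
\item[(a)] If $\kappa'>0$, then $X\in\epsilon\cA_\kappa^{m'-\kappa'}$ and $2\mi\Gamma X=Q-Q^\flat$.
\item[(b)] If $\kappa'=0$, then $X\in(\epsilon/\gamma)\cA_\kappa^{m'}$ and $2\mi\Gamma X+\dot X=Q-Q^\flat$. In this case $Q^\flat$ is diagonal and independent of $\theta$.
\end{itemize}
In both cases $X,\Gamma X\in(\epsilon/\gamma)\cO^{m'}$.
\end{Lemma}

\begin{proof}
(a) Let $t_q=2^{-q\kappa'}$ and $\chi_q=\chi(2^{-q}N)$, and let $\phi_1(u)=(1-\phi(u))/u$, which lies in $H^1(\R)$. Define
\[
Q_1=\sum_{q\ge0}\chi_q\,\phi(t_q\Gamma)Q,\qquad X_1=\sum_{q\ge0}t_q\,\chi_q\,\phi_1(t_q\Gamma)Q .
\]
Then $Q=Q_1+\Gamma X_1$. By Lemma \ref{Mult}(ii), the multipliers $\phi(t_q\Gamma)$ and $\phi_1(t_q\Gamma)$ are bounded on every $\cO^y$, uniformly in $q$.

With $\phi^{[a]}(u)=u^a\phi(u)$, we have
\[
\Gamma^a\Delta^bQ_1=\sum_{l\le b}\binom bl\sum_qt_q^{-a}\,(\Delta^l\chi_q)\,\phi^{[a]}(t_q\Gamma)(1+\Delta)^l\Delta^{b-l}Q .
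\]
The diagonal matrix $\Delta^l\chi_q$ is $O(2^{-ql})$ and is supported where $\jp j\asymp2^q$. Each block $\Pi_{q'}$ therefore meets boundedly many $q$. By \eqref{Blocks}, the inner sum lies in $\epsilon\cO^{m'+a\kappa'-l-(b-l)\alpha}$. Since $\alpha\le1$, this proves $Q_1\in\epsilon\cA^{m'}_{\kappa'}$. The same computation, with $\Gamma^a$ falling on $Q$, gives $X_1\in\epsilon\cA^{m'-\kappa'}_\kappa$. Finally take
\[
Q^\flat=\frac{Q_1+Q_1^*}2,\qquad X=\frac{X_1-X_1^*}{4\mi},
\]
where $Q_1^*(\theta)$ means $Q_1(\bar\theta)^*$, and likewise for $X_1$.

(b) Let $Q^\flat$ be the diagonal part of the Fourier coefficient $\widehat Q(0)$. Set $\widehat X(0)_{jj}=0$ and
\[
\widehat X(k)_{ij}=\frac{\widehat Q(k)_{ij}}{\mi\,(k\cdot\omega+2(i-j))}\qquad\text{for }(k,i-j)\ne(0,0).
\]
This multiplier commutes with $\Delta$, $\Gamma$ and the weights $\Lambda^s$. On $\cD_\gamma$, its rows and their $\gamma$-weighted difference quotients have $\ell^2$ norm at most $C\jp k^{2n+3}/\gamma$. Each weighted norm of $\Gamma^a\Delta^b\widehat Q(k)$ is $O(\epsilon\me^{-\sigma|k|}\jp k^{-M})$ for all $M$. So Lemma \ref{Mult}(i) gives the bounds on $X$.

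In both cases, the bound on $\Gamma X$ follows from the equation.
\end{proof}

\subsection{Reduction of the bandwidth}
\begin{Proposition}\label{Regularize}
Assume Hypothesis H. There is a finite product $U$ of factors $\me^{-\mi X}$, with $X$ hermitian and $X,\Gamma X\in(\epsilon/\gamma)\cO^m$, such that
\[
U^{-1}(\cK+\epsilon P)U=\cK+Z+R_0 .
\]
Here $Z\in\epsilon\cA^m_0$ is real, diagonal and independent of $\theta$, and $R_0\in\epsilon\cR_L$ is hermitian.
\end{Proposition}

\begin{proof}
Choose a finite decreasing sequence of exponents from $\kappa_0$ to $0$, with steps smaller than $\alpha-m$. Let $\kappa>\kappa'$ be two consecutive terms, and put
\[
d_1=\alpha-m-(\kappa-\kappa')>0 .
\]
It suffices to conjugate a perturbation in $\epsilon\cA^m_\kappa+\epsilon\cR_L$ to one in $\epsilon\cA^m_{\kappa'}+\epsilon\cR_L$, whose first part is diagonal and constant when $\kappa'=0$.

Suppose that we have reached $\cK+Z+Q+R$, with hermitian terms
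\[
Z\in\epsilon\cA^m_{\kappa'},\qquad Q\in\epsilon\cA^{m'}_\kappa\quad(m'\le m),\qquad R\in\epsilon\cR_L .
\]
Initially $Z=0$ and $m'=m$. Take $X$ and $Q^\flat$ from Lemma \ref{Homological}, and apply \eqref{Lie} with $F=Z+Q$. We have $Y\in\epsilon\cA^{m'}_\kappa$, and
\[
Q+Y=Q^\flat-\dot X\quad\text{if }\kappa'>0,\qquad\qquad Q+Y=Q^\flat\quad\text{if }\kappa'=0 .
\]
In the first case $\dot X\in\epsilon\cA^{m'-\kappa'}_\kappa$.

Since $\epsilon/\gamma\le1$, in both cases $X\in\cA^{m'-\kappa'}_\kappa$. By Lemma \ref{Algebra}(i), $\ad$ changes the order in the classes $\cA_\kappa$ by
\[
m'-\kappa'+\kappa-\alpha=m'-m-d_1\le-d_1 .
\]
Hence the finite sum in \eqref{Lie} lies in $\epsilon\cA_\kappa^{m'-d_1}$. For large $M$, Lemma \ref{Algebra}(ii) shows that the integral lies in $\epsilon\cR_L$, and so does $\me^{\mi X}R\me^{-\mi X}$.

We have thus obtained an operator of the same form, with $Z$ replaced by $Z+Q^\flat$. The order $m'$ has decreased by $\min\{d_1,\kappa'\}$ if $\kappa'>0$, and by $d_1$ if $\kappa'=0$. After finitely many steps $m'\le-L$, and $Q$ can be absorbed in $R$.
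\end{proof}

\subsection{The KAM iteration}
Set
\[
\tau=\frac{2(n+2)}d,\qquad \eta=\frac d2+mJ,\qquad s=2\tau+2+J,\qquad K_q=2^q .
\]
For a function of $\omega$, let $|\cdot|^\gamma$ be its supremum norm plus $\gamma$ times its Lipschitz constant, on the current parameter set. For matrices we take these with respect to the norm $\|\Lambda^\eta\cdot\Lambda^\eta\|$. Define
\[
\|R\|_y=\sum_{k\in\Z^n}\me^{\sigma|k|}(1+|k|)^y\,|\widehat R(k)|^\gamma,\qquad y\ge0 .
\]
These are algebra norms, and $\|RR'\|_y\le C_y(\|R\|_y\|R'\|_0+\|R\|_0\|R'\|_y)$. Condition \eqref{L} reads $2\eta+m(s+n+2)\le L$. Integrating by parts $\lfloor s\rfloor+n+1$ times in $\theta$, we get
\[
\|R_0\|_s\le\epsilon_0:=C\epsilon .
\]
We start from $A_0=A+Z$ and $\cD^0=\cD_\gamma$.

\begin{Lemma}\label{KAM}
If $\epsilon/\gamma$ is small enough, there are nested Borel sets $\cD^q$, real matrices $A_q=\diag(\lambda^q_j)$ and hermitian families $R_q$ on $\cD^q$, and hermitian families $B_q$ on $\cD^{q+1}$, such that for all $q\ge0$
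\begin{gather}
\me^{\mi B_q}(A_q-\mi\omega\cdot\partial_\theta+R_q)\me^{-\mi B_q}=A_{q+1}-\mi\omega\cdot\partial_\theta+R_{q+1},\label{Step}\\
\|R_q\|_s\le2\epsilon_0,\qquad\|R_q\|_0\le2^{s+2}\epsilon_0K_q^{-s},\qquad|\lambda_j^{q+1}-\lambda_j^q|^\gamma\le j^{-d}\|R_q\|_0,\label{Ind}\\
\|B_q\|_J\le C(\epsilon/\gamma)K_q^{-1},\qquad\meas(\cD^q\setminus\cD^{q+1})\le C\gamma K_q^{-1}.\label{Out}
\end{gather}
\end{Lemma}

\begin{proof}
Suppose that $A_q$ and $R_q$ have been constructed, and write $K=K_q$. The bound on $\Delta Z$ and the previous steps give, with $C$ independent of $q$,
\begin{equation}\label{Gaps}
|\lambda_i^q-\lambda_j^q-2(i-j)|^\gamma\le C\epsilon\,|i-j|\min\{i,j\}^{-d}.
\end{equation}
In particular $|\lambda_i^q-\lambda_j^q|\ge|i-j|$. Put $e^k_{ij}=k\cdot\omega+\lambda_i^q-\lambda_j^q$. Let $\cD^{q+1}$ be the set of $\omega\in\cD^q$ such that
\begin{equation}\label{Melnikov}
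|e^k_{ij}|\ge\tfrac12\gamma K^{-\tau}\qquad\text{whenever }|k|\le K\text{ and }(k,i-j)\ne(0,0).
\end{equation}

\emph{Measure.} Condition \eqref{Melnikov} can fail only if $k\ne0$ and $|i-j|\le C|k|$. If in addition $\min\{i,j\}\ge K^{(n+2)/d}$, then \eqref{Gaps} and $\omega\in\cD_\gamma$ give
\[
|e^k_{ij}|\ge(\gamma-C\epsilon)K^{-n-1}\ge\tfrac12\gamma K^{-\tau}.
\]
At most $CK^{n+1+(n+2)/d}$ triples $(k,i,j)$ remain. For each of them, and for $\omega-\omega'$ parallel to $k$, estimate \eqref{Gaps} gives
\[
|e^k_{ij}(\omega)-e^k_{ij}(\omega')|\ge(1-C\epsilon/\gamma)|k||\omega-\omega'|\ge\tfrac12|\omega-\omega'| .
\]
By Fubini's theorem each triple removes a set of measure at most $C\gamma K^{-\tau}$. Since $d\le1$, the total is at most $C\gamma K^{n+1-(n+2)/d}\le C\gamma K^{-1}$.

\emph{The transformation.} Let $\widehat B_q(k)_{ij}=\widehat R_q(k)_{ij}/(\mi e^k_{ij})$ for the indices in \eqref{Melnikov}, and let the other coefficients vanish. For fixed $k$ and $i$, the numbers $e^k_{ij}$ are at least $1$ apart. So the rows of the multiplier have $\ell^2$ norm at most $CK^\tau/\gamma$. Next, \eqref{Gaps} and $|i-j|\le CK+|e^k_{ij}|$ give
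\[
\frac\gamma{|\omega-\omega'|}\Big|\frac1{e^k_{ij}(\omega)}-\frac1{e^k_{ij}(\omega')}\Big|
\le\frac{C\gamma\,(K+|e^k_{ij}(\omega)|)}{|e^k_{ij}(\omega)\,e^k_{ij}(\omega')|}\le\frac{CK^{\tau+1}}{|e^k_{ij}(\omega')|}.
\]
By Lemma \ref{Mult}(i), $\|B_q\|_y\le CK^{2\tau+1}\gamma^{-1}\|R_q\|_y$ for all $y\ge0$. Put
\[
\xi_q=K^{2\tau+1}\gamma^{-1}\|R_q\|_0\le C(\epsilon/\gamma)K^{-J-1}.
\]
Then $\|B_q\|_J\le(1+K)^J\|B_q\|_0\le CK^J\xi_q$, which completes \eqref{Out}.

\emph{The new remainder.} Let $A_{q+1}-A_q$ be the diagonal part of $\widehat R_q(0)$. Since $2\eta\ge d$, this gives the last bound in \eqref{Ind}. Let $R_q^>$ be the part of $R_q$ with $|k|>K$. By construction,
\[
Y:=\mi[B_q,A_q-\mi\omega\cdot\partial_\theta]=A_{q+1}-A_q-R_q+R_q^> .
\]
In particular $[B_q,A_q]$ is bounded, so $\me^{\pm\mi B_q}$ preserve $\fh^1$. Thus \eqref{Step} holds with
\[
R_{q+1}=R_q^>+\sum_{l\ge1}\big(\mi[B_q,\cdot\,]\big)^l\Big(\frac{R_q}{l!}+\frac Y{(l+1)!}\Big).
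\]
For $y=0$ and $y=s$, the product estimate bounds the $\|\cdot\|_y$ norm of the series by $C\xi_q\|R_q\|_y$. Hence
\[
\|R_{q+1}\|_s\le(1+C\xi_q)\|R_q\|_s,\qquad \|R_{q+1}\|_0\le K^{-s}\|R_q\|_s+C\xi_q\|R_q\|_0 .
\]
Since $\sum_{q'\le q}\xi_{q'}\le C\epsilon/\gamma$, the first inequality gives $\|R_{q+1}\|_s\le2\epsilon_0$. The second gives $\|R_{q+1}\|_0\le4\epsilon_0K^{-s}=2^{s+2}\epsilon_0K_{q+1}^{-s}$. This closes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{Abstract}}
Let $\cD_{\epsilon,\gamma}=\bigcap_q\cD^q$. By \eqref{Out}, its complement in $\cD_0$ has measure at most $C\gamma$. By \eqref{Ind}, $A_q-A_0$ converges in norm to a diagonal matrix of size $O(\epsilon)$. This defines $A^\infty$, and $|\lambda_j^\infty-\nu_j|\le C\epsilon j^m$ because $Z\in\epsilon\cO^m$.

By \eqref{Out}, the products $\Phi_q=\me^{-\mi B_0}\cdots\me^{-\mi B_{q-1}}$ and their inverses converge to $\Phi^{\pm1}$, with
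\[
\|\Phi^{\pm1}-\id\|_J\le C\epsilon/\gamma .
\]
In particular $\Phi^{\pm1}$ is of class $\mathcal C^J$ in $\theta$ with values in $\mathcal B(\fh^y)$, for $0\le y\le mJ\le\eta$.

On $\fh^1$ we have $(A_0+R_0)\Phi_q-\mi\dot\Phi_q=\Phi_q(A_q+R_q)$, together with the corresponding identity for $\Phi_q^{-1}$. The operator $A_0$ is closed with domain $\fh^1$. Letting $q\to\infty$, we find that $\Phi^{\pm1}$ preserve $\fh^1$ and
\[
(A_0+R_0)\Phi-\mi\dot\Phi=\Phi A^\infty .
\]
With $U$ from Proposition \ref{Regularize}, the product $\Psi=U\Phi$ satisfies \eqref{Conj}. The bounds on $\partial_\theta^\beta\Psi^{\pm1}$ follow from \eqref{Flow} and the Leibniz rule. Strong continuity follows from these bounds by density. If $m=0$, each generator of $U$ lies in $(\epsilon/\gamma)\cO^0$. The exponential series then gives $U^{\pm1}-\id\in(\epsilon/\gamma)\cO^0$ on $\T^n_\sigma$, and the last assertion follows. \qed

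\appendix
\section{Proof of Lemma \ref{Algebra}}\label{AppA}
(i) All estimates are bilinear, so we omit $\partial^\beta$. The product rule follows from \eqref{Leibniz}, and it implies the commutator rule when $\kappa\ge\alpha$. So let $\kappa<\kappa_1<\alpha$. By \eqref{Leibniz}, $\Gamma^a\Delta^b[P,Q]$ is a sum of commutators of the same type. It is therefore enough to prove $[P,Q]\in\cO^{m_1+m_2+\kappa-\alpha}$.

Write $P_l(j)=P_{j+l,j}$ and $Q_l(j)=Q_{j+l,j}$, so that $\Delta$ becomes the forward difference in $j$. The definition of $\cA^{m_1}_\kappa$ gives
\begin{equation}\label{Entries}
|\Delta^bP_l(j)|\le C_{a,b}\jp j^{m_1-b\alpha}\big(1+|l|\jp j^{-\kappa}\big)^{-a}\qquad\text{for all }a,b,
\end{equation}
and similarly for $Q$. Consider
\[
T_M=\sum_{b,c<M}\Big(\tbinom{\Gamma}{b}\Delta^cP\Big)\Big(\tbinom{-\Gamma}{c}\Delta^bQ\Big).
\]
The term $b=c=0$ is $PQ$. The term $(b,c)$ lies in $\cO^{m_1+m_2-(b+c)(\alpha-\kappa)}$. Thus $T_M-PQ$ has the required order, and we must compare $T_M$ with $QP$. Their entries are
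\begin{align*}
(QP)_{j+e,j}&=\sum_{l+l'=e}P_l(j)\,Q_{l'}(j+l),\\
(T_M)_{j+e,j}&=\sum_{l+l'=e}\Big\{\sum_{c<M}\tbinom{-l'}{c}\Delta^cP_l(j+l')\Big\}\Big\{\sum_{b<M}\tbinom lb\Delta^bQ_{l'}(j)\Big\}.
\end{align*}
Let $l_*=\max\{|l|,|l'|\}$.

Suppose that $l_*\le\jp j^{\kappa_1}$. The two braces are Newton expansions of $P_l(j)$ and $Q_{l'}(j+l)$. For any integer $l$, the remainder in the expansion of a sequence $v(j+l)$ is at most
\[
C_M|l|^M\max_{|j'-j|\le|l|+M}|\Delta^Mv(j')| .
\]
All arguments that occur are comparable with $\jp j$. By \eqref{Entries}, the two summands differ by $O(\jp j^{m_1+m_2-M(\alpha-\kappa_1)})$.

Suppose that $l_*>\jp j^{\kappa_1}$. Then $\jp j$, $\jp{j+l}$ and $\jp{j+l'}$ are all $O(l_*^{1/\kappa_1})$. Since $\kappa/\kappa_1<1$, estimate \eqref{Entries} shows that both summands are $O(l_*^{-a})$ for every $a$.

Altogether $|(QP-T_M)_{j+e,j}|\le C_M(\jp j+|e|)^{-M'}$, where $M'\to\infty$ as $M\to\infty$. Given $s$, Schur's test shows that $\Lambda^s(QP-T_M)\Lambda^{-s-(m_1+m_2+\kappa-\alpha)}$ is bounded for large $M$. This proves (i).

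(ii) If $m=0$, use the exponential series. Let $m>0$, so that $\theta$ is real. The argument is standard; compare \cite{MR17}. Let $X_M$ be the truncation of $X$ to $1\le i,j\le M$. For integers $s\ge1$, the operator
\[
[N^s,X_M]N^{-s}=\sum_{a=0}^{s-1}N^a(\Gamma X_M)N^{-a-1}
\]
is bounded on $\ell^2(\N)$, uniformly in $M$. By Gronwall's lemma, $\me^{\mi tX_M}$ is uniformly bounded on $\fh^s$ for $|t|\le1$. Duality and interpolation extend this to all real $s$. By Duhamel's formula, $\me^{\mi tX_M}$ converges strongly to a unitary group $\me^{\mi tX}$ with the same bounds. For two values $X,X'$ of the family,
\[
\me^{\mi tX}-\me^{\mi tX'}=\mi\int_0^t\me^{\mi t'X}(X-X')\,\me^{\mi(t-t')X'}\md t' .
\]
Iterating this identity gives \eqref{Flow}. Finally, in the Leibniz expansion of $\partial^\beta(\me^{\mi tX}W\me^{-\mi tX})$, each operation falling on an exponential costs $m$ powers of $\Lambda$. This is the loss allowed in the definition of $\cR_L$. \qed

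\section{A technical lemma}
The following facts on Schur multipliers are classical.

\begin{Lemma}\label{Mult}
(i) For any matrices $M$ and $P$, we have $\|M\circ P\|\le\sup_i\big(\sum_j|M_{ij}|^2\big)^{1/2}\|P\|$.

(ii) Suppose that $M_{ij}=F(ti,tj)$ or $M_{ij}=F(t(i\pm j))$, where $t>0$ and $\widehat F$ is integrable. Then $\|M\circ P\|\le C\|\widehat F\|_{L^1}\|P\|$.
\end{Lemma}

\begin{proof}
The columns of $P$ have norm at most $\|P\|$. Applying the Cauchy--Schwarz inequality first in $i$ and then in $j$, we get
\[
\Big|\sum_{i,j}M_{ij}P_{ij}u_j\bar v_i\Big|\le\|P\|\,\|u\|\Big(\sum_{i,j}|M_{ij}|^2|v_i|^2\Big)^{1/2},
\]
which proves (i). For (ii), Fourier inversion writes $M\circ P$ as an integral of the matrices $\me^{\mi sN}P\me^{\mi s'N}$ against $\widehat F$.
\end{proof}

\end{document}
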